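# An infinitesimal Cartan–Hadamard theorem for injective metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a complete simply connected length space is injective as soon as, near each point, sets of diameter $t$ have circumradius $t/2+o(t^2)$. The error term is optimal, even for compact discs. In particular, every complete, simply connected, locally injective length space is injective, with no compactness or uniformity assumption. The same local-to-global principle holds for modular and median spaces. On surfaces it suffices to test triples of points, which extends Eppstein's theorem on Manhattan orbifolds to a characterization of all injective surfaces.

## 1. Introduction

Write $B(x,r)$ and $U(x,r)$ for closed and open balls. For a cardinal $\kappa$, a metric space $X$ is *$\kappa$-hyperconvex* if every family of at most $\kappa$ balls $B(x_i,r_i)$ with $d(x_i,x_j)\le r_i+r_j$ has a common point. A space is *injective* if and only if it is $\kappa$-hyperconvex for every $\kappa$ [AP]. Injective spaces are complete, geodesic and contractible (see [L]).

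A *median* of three points is a point lying metrically between each two of them. A space is *modular* if every triple has a median, and *median* if every triple has exactly one. Every 3-hyperconvex space is modular.

### Previous results

Eppstein [Ep] proved that Manhattan orbifolds are injective. These are complete, simply connected, geodesic surfaces modelled on the $\ell_1$ plane, with isolated cone points of order at least five and piecewise smooth boundary. Later work replaced these models by more general local hypotheses.

* Miesch [M, Theorem 1.2] proved that a complete, simply connected, locally injective length space is injective if it is locally compact and has locally finite combinatorial dimension.
* Haettel [H, Theorem 1.13] obtained the strongest such result that I know, using the local-to-global theorem for Helly graphs of Chalopin, Chepoi, Hirai and Osajda [CCHO]. He replaces Miesch's last two assumptions by *semi-uniform* local injectivity: for some $\varepsilon>0$, every $\varepsilon$-ball is locally injective with a uniform radius.
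* Bowditch [B] proved that a complete simply connected length space that is *uniformly* locally median is median.

Each of these statements assumes an exact local property, together with some uniformity or compactness. We remove both requirements.

### New results

For a nonempty bounded set $A\subset X$, put
$$\operatorname{rad}A=\inf_{x\in X}\sup_{a\in A}d(x,a),\qquad \operatorname{def}A=\operatorname{rad}A-\tfrac12\operatorname{diam}A\ \ge 0 .$$
We say that $X$ satisfies $(J_\kappa)$ if every point has a neighbourhood $V$ such that
$$\omega(t):=\sup\{\operatorname{def}A: A\subset V,\ |A|\le\kappa,\ \operatorname{diam}A\le t\}=o(t^2)\qquad(t\to0).$$
Both $V$ and the rate of decay may depend on the point.

**Theorem 1.** *Let $\kappa\ge3$ be any cardinal. A complete simply connected length space is $\kappa$-hyperconvex if and only if it satisfies $(J_\kappa)$. Hence a metric space is injective if and only if it is a complete simply connected length space satisfying $(J_\kappa)$ for all $\kappa$.*

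For example, all the conditions $(J_\kappa)$ hold if balls of radius $r$ are $(1+o(r))$-bi-Lipschitz to injective spaces, locally uniformly in the centre.

**Corollary 2.** *Let $X$ be a complete simply connected length space.*

1. *If every point has an injective neighbourhood, then $X$ is injective.*
2. *If every point has a neighbourhood whose triples all have a median in $X$, then $X$ is modular. If these medians are unique, then $X$ is median.*

**Theorem 3.** *Let $X$ be a complete simply connected length space.*

1. *If $X$ is locally compact, then it is injective if and only if it satisfies $(J_4)$.*
2. *If $X$ is homeomorphic to a surface, with or without boundary, then it is injective if and only if it satisfies $(J_3)$.*

**Proposition 4 (sharpness).** *For every $\varepsilon>0$ there is a compact geodesic disc that is not modular, and hence not injective, in which $\operatorname{def}A\le\varepsilon(\operatorname{diam}A)^2$ for every nonempty subset $A$.*

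Corollary 2 removes the uniformity hypotheses from the theorems of Haettel and Bowditch. To my knowledge, the $o(t^2)$ criterion is new even for compact surfaces. Eppstein's theorem is recovered in Section 6.

Theorem 1 is proved in three steps. Section 3 shows that a three-point defect of order $o(t^2)$ must vanish locally. Section 4 makes the three-point property global. Section 5 passes from three balls to $\kappa$ balls.

### Results used

Besides standard facts about length spaces, we use the following.

* **Ekeland's principle** [Ek]. Let $X$ be complete, let $G:X\to[0,\infty)$ be continuous, and let $x\in X$ and $c>0$. Then some $y$ satisfies $G(y)\le G(x)$ and $G(y')\ge G(y)-c\,d(y,y')$ for all $y'$.
* **Miesch–Pavón** [MP, Theorems 1.1 and 1.2]. Let $X$ be complete. If any three balls with $d(x_i,x_j)\le r_i+r_j$ meet after an arbitrarily small enlargement, then $X$ is 3-hyperconvex. If $X$ is 4-hyperconvex, then it is $n$-hyperconvex for every finite $n$.
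* **The topological Radon theorem** [BB]. Under any continuous map from a tetrahedron to $\mathbb R^2$, some two disjoint faces have intersecting images.

## 2. Walks

From now on $X$ is a length space. A set $V\subset X$ *has (T)* if, whenever $x_0,x_1,x_2\in V$ and $r_0,r_1,r_2>0$ satisfy
$$d(x_i,x_j)<r_i+r_j, \tag{1}$$
the open balls $U(x_i,r_i)$ have a common point in $X$.

A *$\delta$-walk with $n$ steps* is a sequence $w=(w_0,\dots,w_n)$ with $d(w_k,w_{k+1})<\delta$. We write $|w|=n$. Points at distance less than $n\delta$ are joined by such a walk. A *padding* of $w$ is a walk obtained by repeating some of its vertices consecutively.

We use the following relations between $\delta$-walks with the same first vertex.

* A *flip*, an *insertion* and a *deletion* respectively change, add and remove one interior vertex. The result must again be a $\delta$-walk.
* A walk $c$ is a *child* of $w$ if $|c|=|w|-1$ and $d(c_k,w_{k+1})<\delta$ for $0\le k<|w|$.
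* A walk $c$ is a *slide* of $w$ if $|c|=|w|$, the last vertices agree, and $d(c_k,w_{k+1})<\delta$ for $0\le k<|w|$.

We call $\delta$ the *mesh*. All these relations persist when the mesh is increased.

**Lemma 5.** *Suppose two $\delta$-walks are joined by $N$ insertions and deletions, through walks with at most $n$ steps. Then any $n$-step paddings of the two walks are joined by at most $(N+1)(n^2+1)$ flips, using no new points.*

*Proof.* The flip $(x,x,y)\leftrightarrow(x,y,y)$ moves a repetition by one place. So two $n$-step paddings of the same walk are joined by at most $n^2$ flips. The deletion of $y$ from $(x,y,z)$ is simulated by the flip to $(x,z,z)$. ∎

**Lemma 6.** *If $U(u,n\delta)$ has (T), then any two $n$-step $\delta$-walks from $u$ to $v$ are joined by flips. All points used lie in $U(u,n\delta)$.*

*Proof.* The second assertion is automatic, and the first is clear for $n\le2$. Let $a,b$ be two such walks with $n\ge3$. By (T), there is a point in
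$$U(a_{n-1},\delta)\cap U(b_{n-1},\delta)\cap U(u,(n-2)\delta).$$
Let $c$ be an $(n-2)$-step $\delta$-walk from $u$ to this point. By induction, flips join $a$ to $(c,a_{n-1},v)$ and $b$ to $(c,b_{n-1},v)$. These last two walks differ by a flip. ∎

In the next lemma the error does not accumulate along the walk.

**Lemma 7.** *Let $(c^j_0,\dots,c^j_n)$, $j\in J$, be sequences starting at $p$, with $n\ge1$. Suppose that for all $k$,*
$$\sup_j d(c^j_k,c^j_{k+1})<h,\qquad \operatorname{diam}\{c^j_k:j\in J\}<2h .$$
*Suppose also that $\operatorname{def}A\le e$ whenever $|A|\le|J|+1$, $\operatorname{diam}A<2h+2e$, and $A$ contains some $c^j_k$. Then there is an $(h+2e)$-walk $(v_0,\dots,v_{n-1})$ starting at $p$ with*
$$\sup_j d(v_k,c^j_{k+1})<h+2e\qquad(0\le k<n).$$

*Proof.* Put $v_0=p$. Given $v_{k-1}$, the set $\{v_{k-1}\}\cup\{c^j_{k+1}:j\in J\}$ has diameter less than $2h+2e$. Its radius is therefore less than $h+2e$. Let $v_k$ be the centre of a ball of radius less than $h+2e$ containing it. ∎

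### The two paths associated with a triple

Given data satisfying (1), put $L=r_0+r_1+r_2$. Choose $q$ with $d(x_1,q)<r_2$ and $d(x_2,q)<r_1$. There are paths $\alpha,\beta:[0,\infty)\to X$, with Lipschitz constants less than 1, such that
$$\alpha(0)=\beta(0)=x_0,\quad \alpha(r_0+r_1)=x_1,\quad \beta(r_0+r_2)=x_2,\quad \alpha=\beta=q\ \text{ on }[L,\infty).$$
For $t\in\delta\mathbb N$, let $\alpha[\delta,t]$ be the $\delta$-walk $(\alpha(0),\alpha(\delta),\dots,\alpha(t))$. Define $\beta[\delta,t]$ in the same way.

The radii in (1) can always be decreased slightly, and made dyadic rationals if we wish. So to prove (T), it suffices to find, for each $\varepsilon>0$, a point $z$ with $d(z,x_i)\le r_i+\varepsilon$ for all $i$.

## 3. A defect of order $o(t^2)$ vanishes

**Proposition 8.** *If a length space satisfies $(J_3)$, then every point has a neighbourhood with (T).*

We first fill loops of bounded combinatorial size.

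**Lemma 9.** *There is an absolute constant $M\in\mathbb N$ with the following property. Suppose $\operatorname{def}A\le\delta/100$ for all $A\subset U(u,60\delta)$ with $|A|\le3$ and $\operatorname{diam}A\le16\delta$. Then any two $\delta$-walks from $u$ to $v$, each with between 1 and 24 steps, are joined by at most $M$ insertions and deletions.*

*Proof.* Realize each step by a path of length less than $\delta$. The two walks then give a map to $X$ from a plane cycle, whose bounded face has perimeter less than $48\delta$.

Suppose all bounded faces of the current plane graph have perimeter less than $\ell$, where $\delta\le\ell\le48\delta$. On the boundary of each face, mark three points cutting it into arcs of length less than $\ell/3$. By hypothesis, their images can be joined to a common point by paths of length less than $\ell/6+\delta/100$. Add the corresponding tripod inside the face. The new faces have perimeter less than $2\ell/3+\delta/50\le0.7\ell$.

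After eleven rounds all perimeters are less than $\delta$, because $48\cdot0.7^{11}<1$. The hypothesis applies throughout, since all images stay within distance $24\delta+\sum_{k=0}^{10}(8\cdot 0.7^k+0.01)\delta<60\delta$ of $u$.

The final graph has boundedly many edges, and the images of two vertices of a common bounded face are less than $\delta$ apart. Boundedly many insertions turn the given walks into the two boundary edge paths. These paths are related by pushing across faces and by adding or removing backtracks. Each such operation is a finite sequence of insertions and deletions. Only finitely many combinatorial configurations occur, so the total number is bounded. ∎

*Proof of Proposition 8.* Fix $o\in X$, with $V$ and $\omega$ as in $(J_3)$. We prove (T) for $U(o,\sigma)$ when $\sigma$ is small. In (1) we may replace $r_i$ by $\min(r_i,2\sigma)$, so that $L\le6\sigma$.

Put $n_0=M+24$. Below, $O(\cdot)$ hides only absolute constants, and $K$ is an absolute constant determined by the count in Step 3. Choose $\sigma$ so small that $U(x_0,(n_0+62)L)\subset V$ for all such data, and
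$$\omega(16\delta)\le\delta/100,\qquad KL\,\omega(4\delta)\le\delta^2\qquad(0<\delta\le L). \tag{2}$$

Let $m$ be a power of 2 and put $\delta=L/m$. An *$m$-grid of mesh $h$* is a map $f$ from $\{(i,j)\in\mathbb Z_{\ge0}^2:i+j\le m\}$ to $X$ that sends lattice neighbours to points less than $h$ apart and satisfies
$$f(i,0)=\alpha(L-i\delta),\qquad f(0,j)=\beta(L-j\delta),\qquad f(i,m-i)=x_0 .$$

**Claim.** *There is an $m$-grid of mesh $h_m=\delta+Km\,\omega(4\delta)$.*

The claim implies the proposition. Indeed, by $(J_3)$,
$$h_m/\delta=1+KL\,\omega(4\delta)/\delta^2\longrightarrow1\qquad(m\to\infty).$$
Take $i=\lfloor r_2/\delta\rfloor$, $j=\lfloor r_1/\delta\rfloor$ and $z=f(i,j)$. Then
$$d(z,x_0)\le(m-i-j)h_m,\qquad d(z,x_1)\le jh_m+\delta,\qquad d(z,x_2)\le ih_m+\delta .$$
These bounds tend to $r_0,r_1,r_2$.

We prove the claim by induction. The case $m=1$ is immediate. Let $m=2\mu$, and put $a=\alpha[\delta,L]$ and $b=\beta[\delta,L]$. By induction and (2), there is a $\mu$-grid $f$ of mesh $4\delta$.

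**Step 1: a chain of $O(m)$ moves at mesh $\delta$.** For $0\le j,k\le\mu$, put
$$g^j_k=f(\mu-k-j',j'),\qquad\text{where } j'=\min(j,\mu-k).$$
Each $g^j$ is a $4\delta$-walk from $x_0$ to $q$. Moreover $g^0=\alpha[2\delta,L]$, $g^\mu=\beta[2\delta,L]$, and $d(g^j_k,g^{j+1}_k)<8\delta$. Pass from $g^j$ to $g^{j+1}$ by changing first the odd positions and then the even positions. This gives a sequence of $m+1$ walks of mesh $12\delta$, in which consecutive walks differ only at interior positions of one parity.

Call an $n_0$-step padding of a $\delta$-walk with between 1 and 12 steps a *block*. Replace every step of every walk in the sequence by a block. The resulting $\delta$-walks have $n=n_0\mu$ steps. Choose the blocks so that the first and last walks are paddings of $a$ and $b$.

Cut two consecutive walks at the positions of the unchanged parity. Corresponding pieces have the same endpoints and consist of one or two blocks. Their endpoints lie within $2L$ of $x_0$, so Lemma 9 applies by (2). By Lemmas 9 and 5, corresponding pieces are joined by $O(1)$ flips.

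Perform these flips in parallel, at most one in each piece at a time. Each parallel move $w\mapsto w'$ changes pairwise nonadjacent positions. It is a slide, because for every $k$ either $w'_k=w_k$ or $w'_{k+1}=w_{k+1}$. Thus $O(m)$ slides lead from a padding of $a$ to a padding of $b$.

Write the padding of $a$ as $(a_{\varphi(k)})_{k=0}^n$, where $\varphi$ is a nondecreasing surjection onto $\{0,\dots,m\}$. Put $\varphi_t(k)=\min(k,\varphi(k)+t,m)$ for $t=0,\dots,m$. Both $\varphi_{t+1}(k)$ and $\varphi_t(k+1)$ lie in $\{\varphi_t(k),\varphi_t(k)+1\}$. So the walks $(a_{\varphi_t(k)})_k$ form a chain of slides ending at $(a,q,\dots,q)$. Removing a final repeated $q$ produces a child. The same applies to $b$.

Write $w\to w'$ if $w'$ is either a slide of $w$ or a child of $w$ with the same last vertex. We have joined $a$ to $b$ by a chain of $O(m)$ arrows of mesh $\delta$, pointing in either direction. Every walk in the chain goes from $x_0$ to $q$ and has between $m$ and $n$ steps.

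**Step 2: completing squares.** Put $e=\omega(4\delta)$ and suppose $h+2e\le2\delta$. Consider walks from $x_0$ with at most $n$ steps. In the following rules, the given relations have mesh $h$ and the new ones have mesh $h+2e$.

* **(a)** If $c,c'$ are children of $w$ and $|c|\ge1$, then they have a common child.
* **(b)** If $c$ is a child of $w$ and $c'$ is a slide of $w$, then some slide of $c$ is a child of $c'$.
* **(c)** If $w\to c$, $w\to c'$ and $|c|=|c'|\ge1$, then $c$ and $c'$ have a common slide.

If $|c|=0$ in (b), take $c$ itself. In all other cases $|c|\ge 1$ and $d(c_k,c'_k)<2h$ for $k\le|c|$. Apply Lemma 7 to $c$ and the first $|c|$ steps of $c'$. The relevant triples have diameter less than $4\delta$ and lie within $2n\delta+4\delta\le(n_0+4)L$ of $x_0$, so their defect is at most $e$.

The resulting walk $v$ proves (a). Appending the last vertex of $c$ to $v$ gives a slide $v^+$ of $c$, and this walk proves (c). It also proves (b). The one extra inequality needed there compares the last vertex of $c$ with the common last vertex of $c'$ and $w$, and it holds because $c$ is a child of $w$.

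**Step 3: the new grid.** We tile three diagrams with these squares, as in the Church–Rosser argument from rewriting theory [N]. Each diagram is filled one diagonal of squares at a time, and each diagonal increases the mesh by at most $2e$.

*First diagram.* Draw the chain from Step 1 as a staircase, with $a$ at the southwest corner and $b$ at the northeast corner. Forward arrows point east and backward arrows point south. Use (b) and (c) to fill the region between the staircase and the southeast corner. This takes $O(m)$ diagonals and gives a walk $y$ with
$$a\to\cdots\to y\leftarrow\cdots\leftarrow b .$$
Each new walk has $\min(|c|,|c'|)\ge m$ steps. Arrows never increase the number of steps, and $|a|=|b|=m$. So all the displayed arrows are slides.

*Second diagram.* The successive truncations of $a$ form a chain of $m$ children. Use (b) to fill the rectangle spanned by this chain and the slides from $a$ to $y$. This takes $O(m)$ diagonals. We obtain a chain of children $y=y^{0,0},y^{1,0},\dots,y^{m,0}$. Slides preserve last vertices, so $y^{i,0}$ ends at $a_{m-i}$. In the same way we obtain a chain of children $y^{0,0},y^{0,1},\dots,y^{0,m}$, where $y^{0,j}$ ends at $b_{m-j}$.

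*Third diagram.* For $i+j+2\le m$, use (a) to choose a common child $y^{i+1,j+1}$ of $y^{i+1,j}$ and $y^{i,j+1}$. This takes fewer than $m$ diagonals.

Altogether there are at most $Km/2$ diagonals, for an absolute constant $K$. The mesh therefore never exceeds $\delta+Kme=h_m$. By (2) we have $h_m\le2\delta$, so Step 2 applies throughout.

The last vertices of a walk and of its child are less than $h_m$ apart, and $y^{i,m-i}=(x_0)$. Hence the last vertices of the walks $y^{i,j}$ form the required $m$-grid. ∎

## 4. Globalization without a uniform radius

**Proposition 10.** *Let $X$ be a complete simply connected length space in which every point has a neighbourhood with (T). Then $X$ has (T).*

We shorten a discrete homotopy one step at a time, and halve its mesh whenever the available local radius becomes too small. Completeness will show that only finitely many halvings occur. The basic move completes a cube, as in the local theory of modular graphs [CCHO].

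*Proof.* Put $\rho(x)=\sup\{r\le1: U(x,r)\text{ has (T)}\}$. This function is positive and 1-Lipschitz. Take data (1) with dyadic radii, and let $\alpha,\beta$ be the associated paths.

A *state* is a triple $(\delta,t,H)$. Here $\delta>0$, the numbers $r_0,r_1,r_2,t$ are multiples of $\delta$, and $t\ge r_0+r_1$. The entry $H$ is a finite sequence of $\delta$-walks with $t/\delta$ steps, in which consecutive walks are equal or differ by a flip. The vertex with index $k$ is said to be *at time* $k\delta$. We require:

* **(S1)** The first walk of $H$ is $\alpha[\delta,t]$.
* **(S2)** If $t>L$, the last walk is $\beta[\delta,t]$. If $t\le L$, the vertex of the last walk at time $t-r_1$ lies in $B(x_2,L-t)$.
* **(S3)** We have $\rho\ge10\delta$ at every vertex of $H$.

It suffices to find a state with $t=r_0+r_1$. Its last walk then goes from $x_0$ to $x_1$, and the vertex of this walk at time $r_0$ lies in all three balls $B(x_i,r_i)$.

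**An initial state.** Choose a homotopy with fixed endpoints between $\alpha|_{[0,L]}$ and $\beta|_{[0,L]}$. Its image is compact, so we can choose $\delta$ dividing all $r_i$ with $\rho\ge10\delta$ on that image.

Sample the homotopy on a rectangular grid that includes the times $0,\delta,\dots,L$. Take the grid so fine that each cell has image of diameter less than $\delta$. This joins $\alpha[\delta,L]$ to $\beta[\delta,L]$ by insertions and deletions within the image. Lemma 5 now gives a state for some large $t>L$.

Given a state with $t>r_0+r_1$, apply one of the following two operations.

**Shortening, if $\rho\ge11\delta$ at every vertex of $H$.** Put $n=t/\delta$. We construct a child of each walk of $H$. For the first walk, take $\alpha[\delta,t-\delta]$.

Suppose $c$ is a child of $w$, and the next walk $w'$ differs from $w$ at position $j$. If $j=1$, then $c$ is also a child of $w'$. If $2\le j\le n-1$, consider the points $c_{j-2}$, $c_j$ and $w'_j$. Their pairwise distances are less than $2\delta$, as one sees by passing through $c_{j-1}$, $w_{j-1}$ and $w_{j+1}$. By (S3), some point is at distance less than $\delta$ from all three. Flipping $c_{j-1}$ to this point gives a child of $w'$.

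These children form a sequence of flips starting at $\alpha[\delta,t-\delta]$. Let $c$ be the last of them, and let $w$ be the last walk of $H$.

* If $t\le L$, the vertex of $c$ at time $t-\delta-r_1$ is within $\delta$ of the vertex of $w$ at time $t-r_1$. So (S2) holds for $t-\delta$.
* If $t>L$, then $c_{n-1}=q=w_{n-1}$. Append the walks $(c_0,\dots,c_k,w_{k+1},\dots,w_{n-1})$ for $k=n-2,\dots,0$. They lead by flips from $c$ to $\beta[\delta,t-\delta]$. This gives (S2), including when $t-\delta=L$, because $\beta(L-r_1)=x_2$.

Every new vertex is within $\delta$ of an old one, so (S3) holds. We have a state with parameters $(\delta,t-\delta)$.

**Refinement, if $\rho<11\delta$ at some vertex of $H$.** A *subdivision* of a $\delta$-walk is a $(\delta/2)$-walk obtained by adding one vertex in each step. Subdivisions exist, and any two subdivisions of the same walk are joined by flips.

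Two walks differing by a flip have subdivisions that agree outside a subwalk of four steps starting at an old vertex. By Lemma 6 and (S3), these subdivisions are joined by flips.

We thus obtain a sequence of flips from $\alpha[\delta/2,t]$ to a subdivision of the last walk of $H$. If $t>L$, we take that subdivision to be $\beta[\delta/2,t]$. Subdivision leaves old vertices at their old times, so (S2) persists. Every new vertex is within $2\delta$ of an old one, so it satisfies $\rho\ge8\delta\ge10(\delta/2)$. We have a state with parameters $(\delta/2,t)$.

**Termination.** Suppose the process never stops, and let $(\delta_0,t_0)$ be the initial parameters. Only finitely many shortenings can occur at a fixed mesh, so there are infinitely many refinements.

Let $S_k$ be the finite vertex set of the $k$-th state. Each point of $S_{k+1}$ is within $\varepsilon_k$ of $S_k$, where $\varepsilon_k=\delta$ for a shortening and $\varepsilon_k=2\delta$ for a refinement. A shortening decreases $t$ by $\delta$, and a refinement halves $\delta$. Hence
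$$\sum_k\varepsilon_k\le t_0+4\delta_0<\infty .$$
It follows that $\bigcup_kS_k$ is totally bounded. Since $X$ is complete, its closure is compact, so $\rho\ge\rho_*>0$ on it. But a refinement then requires $11\delta>\rho_*$, which can happen only finitely often. This is a contradiction. ∎

## 5. From three balls to $\kappa$ balls

In this section $X$ is complete and 3-hyperconvex, hence geodesic, and satisfies $(J_\kappa)$.

**Lemma 11.** *Let $s,R>0$, and let $Z\subset B(x,s)\cap B(p,R+s)$ be nonempty with $|Z|+1\le\kappa$. For every $\varepsilon>0$ there is $y\in B(p,R)$ with $Z\subset B(y,s+\varepsilon)$.*

*Proof.* Put $\phi(y)=\sup_{z\in Z}d(y,z)$ and
$$G(y)=\bigl(d(y,p)-R\bigr)^++\frac{2s}{\varepsilon}\bigl(\phi(y)-s\bigr)^+ .$$
Then $G(x)\le2s$. Ekeland's principle gives $y$ with $G(y)\le2s$ and
$$G(y')\ge G(y)-\tfrac12d(y,y')\qquad\text{for all }y'. \tag{3}$$
In particular $\phi(y)\le s+\varepsilon$. Suppose, for a contradiction, that $D:=d(y,p)>R$.

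Put $s'=\max(s,\phi(y))$ and fix a geodesic from $p$ to $y$. For large $n$, divide it by points $p=w_0,\dots,w_n=y$ into steps of length $\eta=D/n$, with $\eta\le s$ and $2\eta<D-R$.

For each $z\in Z$, use 3-hyperconvexity to choose
$$c^z_{n-1}\in B(w_n,\eta)\cap B(p,D-\eta)\cap B(z,s'-\eta).$$
This is possible because $d(y,z)\le s'$ and $d(p,z)\le R+s\le D+s'-2\eta$. Then, for $k=n-2,\dots,0$, choose
$$c^z_k\in B(w_{k+1},\eta)\cap B(p,k\eta)\cap B(c^z_{k+1},\eta).$$
This is possible because $w_{k+1}$ and $c^z_{k+1}$ are both within $\eta$ of $w_{k+2}$ and within $(k+1)\eta$ of $p$. Note that $c^z_0=p$.

The geodesic is compact. By $(J_\kappa)$, there is therefore a bound $e=o(\eta^2)$ on the defect of all sets of at most $\kappa$ points that have diameter at most $3\eta$ and come within $\eta$ of the geodesic. Apply Lemma 7 to the sequences $c^z$, with $h=\eta+\eta^3$. It gives a walk from $p$ with $n-2$ steps and mesh $\eta+o(\eta^2)$. The last vertex $y'$ of this walk satisfies
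$$d(p,y')\le D-2\eta+o(\eta),\qquad \phi(y')\le s'+o(\eta^2),\qquad d(y,y')\le2\eta+o(\eta^2).$$
So $G(y')\le G(y)-2\eta+o(\eta)$. This contradicts (3) for small $\eta$. ∎

**Proposition 12.** *The space $X$ is $\kappa$-hyperconvex.*

*Proof.* We use an infinitesimal form of the two-stage construction of centres in [M, Proposition 3.3]. Let $B(x_i,r_i)$, $i\in I$, be balls with $d(x_i,x_j)\le r_i+r_j$ and $2\le|I|\le\kappa$. The function
$$F(x)=\sup_i\bigl(d(x,x_i)-r_i\bigr)^+$$
is finite, since $F(x_j)\le r_j$, and it is 1-Lipschitz. By Ekeland's principle, choose $x$ with $F(y)\ge F(x)-\frac14d(x,y)$ for all $y$. We show that $F(x)=0$.

Suppose not. Put $R_i=r_i+F(x)$ and let $0<\delta<F(x)/2$. For $i\ne j$, choose
$$z_{ij}=z_{ji}\in B(x,\delta)\cap B(x_i,R_i-\delta)\cap B(x_j,R_j-\delta).$$
Apply Lemma 11 to $Z=\{z_{ij}:j\ne i\}$, with $p=x_i$, $s=\delta$ and $\varepsilon=\delta^2$. It gives a point $y_i$ with
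$$d(y_i,x_i)\le R_i-2\delta,\qquad d(y_i,z_{ij})\le\delta+\delta^2\quad(j\ne i).$$
The set $\{y_i:i\in I\}$ has diameter at most $2\delta+2\delta^2$ and lies in $B(x,2\delta+\delta^2)$. By $(J_\kappa)$, it is contained in a ball $B(y,\delta+o(\delta))$. Therefore
$$F(y)\le F(x)-\delta+o(\delta),\qquad d(x,y)\le3\delta+o(\delta).$$
For small $\delta$, this contradicts the choice of $x$. ∎

**Proof of Theorem 1.** In a $\kappa$-hyperconvex space, every bounded set of at most $\kappa$ points has defect zero.

Conversely, $(J_\kappa)$ implies $(J_3)$, so $X$ has (T) by Propositions 8 and 10. By [MP], $X$ is 3-hyperconvex. Proposition 12 completes the proof. ∎

**Proof of Corollary 2.** Bounded subsets of an injective neighbourhood have defect zero. This proves part 1.

For part 2, suppose a triple has a median at distances $d_1\ge d_2\ge d_3$ from its points. The diameter of the triple is $d_1+d_2$. Moving from the median by $(d_1-d_2)/2$ along an almost shortest path to the first point shows that the defect is zero. So $X$ satisfies $(J_3)$. It is therefore 3-hyperconvex, and hence modular.

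It remains to show that local uniqueness of medians implies global uniqueness. Let $m\ne m'$ be medians of $a_1,a_2,a_3$, and put $h=d(m,m')/2$. Then $d(a_i,m)=d(a_i,m')\ge h$. Replace each $a_i$ by a point of
$$B(m,h)\cap B(m',h)\cap B\bigl(a_i,d(a_i,m)-h\bigr). \tag{4}$$
The new points have pairwise distances $2h$, so $m$ and $m'$ are still medians. For $0<t<h$, choose in turn
$$\begin{aligned}
u&\in B(m,t)\cap B(a_1,h-t),\\
y&\in B(u,h)\cap B(a_3,t)\cap B(m',h-t),\\
v&\in B(m,t)\cap B(a_2,h-t)\cap B(y,h),\\
m''&\in B(u,t)\cap B(v,t)\cap B(y,h-t).
\end{aligned}$$
In each line, the required pairwise inequalities follow from the triangle inequality and the preceding lines.

The point $m''$ is within $h$ of each $a_i$, so it is a median. Also $d(m,m'')\le2t$, and $m''\ne m$ because $d(m'',m')\le2h-2t$. Now apply construction (4) to the pair $m,m''$. It gives a triple in $B(m,t)$ with two medians. For small $t$, this contradicts local uniqueness. ∎

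## 6. Surfaces

**Proof of Theorem 3.** The conditions are clearly necessary. In both parts, closed balls are compact by the Hopf–Rinow theorem.

Under $(J_4)$, Theorem 1 and [MP] show that $X$ is $n$-hyperconvex for every finite $n$. Compactness of balls then gives injectivity. This proves part 1.

For part 2, Theorem 1 shows that $X$ is 3-hyperconvex. By part 1, it suffices to show that four-point sets near any given point have defect zero.

*The intersection $B(a,r)\cap B(b,r)$ is path connected.* Let $x,y$ belong to it, and put $h=d(x,y)/2\le r$. Choose $u,v\in B(x,h)\cap B(y,h)$ with $d(u,a)\le r-h$ and $d(v,b)\le r-h$. Let $x'$ be a midpoint of $u,x$, and let $y'$ be a midpoint of $u,y$. Choose
$$m\in B(x',h/2)\cap B(y',h/2)\cap B(v,h).$$
Then $m$ is within $h$ of each of $x,y,u,v$. So it is a midpoint of $x,y$ lying in the intersection. The intersection is complete and has midpoints, so it is geodesic.

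*Four small balls meet.* Fix $o\in X$ and a ball $N=B(o,R)$ that embeds topologically in $\mathbb R^2$. Identify $N$ with its image. Let $\{x_1,\dots,x_4\}\subset B(o,R/10)$ have diameter $2r$, and put $B_i=B(x_i,r)$. Suppose these four balls have no common point.

Choose $p_i\in\bigcap_{j\ne i}B_j$, so that $p_i\notin B_i$. For $\{i,j,k,l\}=\{1,2,3,4\}$, join $p_i$ to $p_j$ by a geodesic in $B_k\cap B_l$. This maps the edges of a tetrahedron into the plane, and opposite edges have disjoint images. The triangle $T_i$ opposite $p_i$ lies in $B_i$.

We claim that $T_i$ has winding number zero about $p_i$. Cut $T_i$ into arcs of length less than $\delta$, with endpoints $y_l$. Choose $n$ with $r<n\delta\le r+\delta$, and choose $n$-step $\delta$-walks $w^l$ from $x_i$ to $y_l$. By Lemma 6, the walks $(w^l,y_{l+1})$ and $(w^{l+1},y_{l+1})$ are joined by flips in $B(x_i,r+2\delta)$.

Realize all steps by geodesics. Then $T_i$, as a 1-cycle, is a sum of loops of length less than $4\delta$ in $B(x_i,r+4\delta)$. For small $\delta$, these loops lie in a fixed compact subset of $N\setminus\{p_i\}$, and their Euclidean diameters tend uniformly to zero with $\delta$. So for small $\delta$ each has winding number zero about $p_i$. This proves the claim.

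We can therefore fill each $T_i$ in $\mathbb R^2\setminus\{p_i\}$, and then extend the map to the solid tetrahedron. Disjoint faces have disjoint images, contradicting the topological Radon theorem. ∎

Part 2 fails in dimension three, since $\ell_1^3$ is 3-hyperconvex but not injective.

**Eppstein's theorem as a special case.** Let $\Gamma$ be a path, or a cycle of length at least four, on $\{1,\dots,k\}$. Let $C(\Gamma)\subset\ell_1^k$ consist of the nonnegative vectors whose support is contained in an edge.

This space is geodesic, because $x$ and $y$ can be joined through their coordinatewise minimum. It is also closed under coordinatewise medians. Indeed, two coordinates that are positive in the median of three vectors are both positive in one of those vectors, and $\Gamma$ has no triangles. So all triples in $C(\Gamma)$ have defect zero. The same then holds in every 1-Lipschitz retract of $C(\Gamma)$.

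Interior points of a Manhattan orbifold are modelled on $C(\Gamma)$ with $\Gamma$ a cycle. Boundary points are modelled on $C(\Gamma)$ with $\Gamma$ a path, with the end quadrants trimmed along coordinatewise monotone arcs from the origin.

In a quadrant with coordinates $(\xi,\zeta)$, put $s=\xi+\zeta$ and $u=\xi-\zeta$. The metric becomes $\max(|\Delta s|,|\Delta u|)$, and a monotone arc becomes the graph of a 1-Lipschitz function $u=g(s)$. Replacing $u$ by $\min(u,g(s))$ or $\max(u,g(s))$ is a 1-Lipschitz retraction that performs the trimming. Hence Manhattan orbifolds satisfy $(J_3)$, and they are injective by Theorem 3.

**Proof of Proposition 4.** Give $[0,1]^2$ the length element $(1+y)|dx|+|dy|$. Dipping a distance $\eta$ below both endpoints costs $2\eta$ and saves at most $\eta$. Hence
$$d\bigl((x,y),(x',y')\bigr)=|y-y'|+\bigl(1+\min(y,y')\bigr)|x-x'| .$$

Let $a=(0,0)$, $b=(0,1)$ and $c=(1,1)$. A point between $a$ and $b$ has the form $(0,y)$. Its distances to $b$ and $c$ sum to $3-y$, which equals $d(b,c)=2$ only when the point is $b$. But $d(a,b)+d(b,c)=3>2=d(a,c)$. So this triple has no median.

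Now let $A$ have diameter $D$. It lies in a rectangle $Q=[0,1]\times[y_0,y_1]$ with $y_1-y_0\le D$. On $Q$, the metric $d_0=(1+y_0)|\Delta x|+|\Delta y|$ satisfies $d_0\le d\le(1+D)d_0$. The space $(Q,d_0)$ is an axis-parallel rectangle in the $\ell_1$ plane, so it is injective. Therefore $\operatorname{rad}A\le(1+D)D/2$, that is, $\operatorname{def}A\le D^2/2$.

After multiplying the metric by $1/(2\varepsilon)$, this becomes $\operatorname{def}A\le\varepsilon(\operatorname{diam}A)^2$. ∎
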